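\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sm}{Sm}

\title[Smoothable mapping classes of $4$-manifolds with boundary]{Smoothable mapping classes of simply-connected $4$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every integral symmetric bilinear form is realised by a simply-connected $4$-manifold with connected boundary on which no non-trivial topological mapping class is smoothable. For an irreducible $3$-manifold with non-degenerate Thurston norm, every non-trivial element of the Torelli group is non-smoothable in some simply-connected filling. Using instanton homology modulo two, we also find non-smoothable elements of the Torelli group that Seiberg--Witten basic classes cannot detect, including examples in which the smoothable elements are precisely the squares. One stabilisation always makes the whole Torelli group smoothable.
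\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $Y$ be a closed, connected, oriented $3$-manifold and put $H=H_2(Y)$. By a \emph{filling} of $Y$ we mean a compact, oriented, smooth, simply-connected $4$-manifold $X$ with $\partial X=Y$. A class in the topological mapping class group $\Mod(X)=\pi_0\Homeo^+(X,\partial X)$ is \emph{smoothable} if it contains a diffeomorphism. The classes acting trivially on $H_2(X)$ form the \emph{Torelli group} $\Tor(X)$, which is canonically isomorphic to $\Lambda^2H$ \cite{Sae,OP}. We write this group additively and denote its subgroup of smoothable classes by $\Sm(X)\subset\Lambda^2H$.

The main theorem of Galvin and Ladu \cite[Thm.~1.1]{GL} provides infinitely many fillings with $\Tor(X)\neq0$ and $\Sm(X)=0$. All of them have $\Tor(X)\cong\Z$; in higher rank they obtain infinitely many non-smoothable classes but do not determine $\Sm(X)$. Our first result removes the restriction on the rank, allows any intersection form, and applies to the whole mapping class group.

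\begin{thm}\label{thm:forms}
Let $\lambda$ be a symmetric bilinear form on $\Z^n$, $n\geq1$, possibly degenerate. There are infinitely many pairwise non-diffeomorphic fillings $X$ with intersection form $\lambda$ such that every non-trivial element of $\Mod(X)$ is non-smoothable.
\end{thm}

The group $\Mod(X)$ depends only on $\lambda$ \cite{OP}, so every possible mapping class group occurs. The zero form gives Torelli groups of rank $\binom n2$ with the least possible second Betti number.

Next we prescribe the boundary. Let $\cS\subset H$ be the subgroup generated by embedded spheres. Let $\cN\subset H$ be the subgroup generated by embedded spheres and tori, that is, the kernel of the Thurston norm.

\begin{thm}\label{thm:boundary}
Let $Y$ be a closed, connected, oriented $3$-manifold.
\begin{enumerate}
\item Every filling $X$ of $Y$ satisfies $\cS\wedge H\subset \Sm(X)$.
\end{enumerate}
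Suppose moreover that every prime summand of $Y$ has positive first Betti number.
\begin{enumerate}\setcounter{enumi}{1}
\item There are finitely many fillings $X_j$ of $Y$ with $\bigcap_j\Sm(X_j)\subset \cS\wedge H+\Lambda^2\cN$.
\item There are an integral homology sphere $Q$ and a single filling $X$ of $Y\#Q$ with $\Sm(X)\subset \cS\wedge H+\Lambda^2\cN$.
\end{enumerate}
\end{thm}

If $Y$ is as in (2) and $\cN/\cS$ has rank at most one, the two bounds agree: a class is smoothable in every filling of $Y$ if and only if it lies in $\cS\wedge H$. In particular, for every hyperbolic $Y$, each non-zero element of $\Lambda^2H$ is non-smoothable in some filling of $Y$. Every irreducible $Y$ with $b_1(Y)=2$ and non-zero Thurston norm has a filling with $\Sm(X)=0$.

Seiberg--Witten basic classes vanish on $\cN$ by the adjunction inequality, so they cannot obstruct elements of $\Lambda^2\cN$. For $Y=T^3$ these elements are indeed always smoothable \cite[Prop.~5.4]{GL}. One might therefore expect $\Lambda^2\cN$ to be smoothable in general. One might also expect $\Tor(X)/\Sm(X)$ to be torsion-free, since the criterion of \cite{GL} obstructs all non-zero multiples of a class at once. Both statements are false.

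\begin{thm}\label{thm:two}
Let $b\geq2$.
\begin{enumerate}
\item Let $X$ be the boundary connected sum of $b$ copies of the $0$-trace of the right-handed trefoil. Then $\Sm(X)\subset 2\Tor(X)$, although the Thurston norm of $\partial X$ vanishes.
\item There is a filling $X$ with $b_2(X)=b+1$ and $b_1(\partial X)=b$ such that $\Sm(X)=2\Tor(X)$.
\end{enumerate}
\end{thm}

Thus a homeomorphism acting trivially on homology can be non-smoothable while its square is smoothable. Our last result says that, within the Torelli group, all obstructions disappear after a single stabilisation.

\begin{thm}\label{thm:stab}
For every filling $X$, all elements of $\Tor(X\#(S^2\times S^2))$ are smoothable.
\end{thm}

For connected boundary, this answers a question of Orson and Powell \cite[\S1.2]{OP}. If $X$ is as in Theorem~\ref{thm:forms}, then no non-trivial class in $\Tor(X\#(S^2\times S^2))$ contains a diffeomorphism supported in a collar, because such a diffeomorphism could be transplanted to $X$. This extends \cite[Thm.~1.2]{GL} to higher rank, with one stabilisation in place of an unspecified number.

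We do not obtain a complete classification. We do not know whether $Q$ can be omitted in Theorem~\ref{thm:boundary}(3), whether arbitrary rational homology sphere summands can be allowed, or whether any non-zero class is smoothable in Theorem~\ref{thm:two}(1).

\subsection{Background}

Orson and Powell \cite{OP}, building on Saeki \cite{Sae}, computed $\Mod(X)$ and asked whether the Torelli group is always smoothable. Galvin and Ladu answered this by embedding $X$ in a closed manifold and exhibiting an infinite orbit of basic classes. Their argument is recalled as Proposition~\ref{prop:SW}. For Theorem~\ref{thm:forms} we apply it to many Stein structures on one manifold, and combine it with a theorem of Lisca and Mati\'c \cite{LM}. Varying the zigzags of a Legendrian diagram is a familiar device; see \cite{LM,AY}. For Theorem~\ref{thm:boundary} we use the symplectic manifolds built from taut foliations, as in \cite{KM04}. The diffeomorphisms in Theorems~\ref{thm:boundary}(1) and~\ref{thm:stab} are relative versions of those of Wall \cite{Wal}, and are closely related to barbell diffeomorphisms \cite{BG}.

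Theorem~\ref{thm:two} needs a different obstruction. Instanton homology with $\F$ coefficients does not obey the adjunction inequality, and it gives constraints on indefinite $4$-manifolds; see the work of Bhat \cite{Bha}, Fr{\o}yshov \cite{Fro}, Li--Ye \cite{LY}, Ghosh--Miller Eismeier \cite{GM} and Daemi--Liu--Miller Eismeier \cite{DLM}. We use the surgery formula of \cite{GM,LY} to restrict the homology classes of embedded spheres of square $-1$. Only Theorem~\ref{thm:two} relies on these recent preprints.

\subsection{Outline}

Section~\ref{sec:var} reviews variations and constructs the diffeomorphisms we need, proving Theorems~\ref{thm:boundary}(1) and~\ref{thm:stab}. Section~\ref{sec:obs} contains the two obstructions. Theorems~\ref{thm:forms} and~\ref{thm:two} are proved in Section~\ref{sec:ex}, and the rest of Theorem~\ref{thm:boundary} in Section~\ref{sec:bdy}.

\section{Variations}\label{sec:var}

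\subsection{The Torelli group}

Let $X$ be a filling of $Y$. Inclusion identifies $H$ with the radical of the intersection form, which is a direct summand of the free abelian group $H_2(X)$. The intersection pairing identifies $H_2(X,Y)$ with $H_2(X)^*$. The \emph{variation} of $f\in\Homeo^+(X,Y)$ is
\[
\Delta_f\colon H_2(X,Y)\to H_2(X),\qquad [c]\mapsto[f(c)-c].
\]
Our sign is opposite to that of \cite{OP,GL}. Suppressing the map $H_2(X)\to H_2(X,Y)$, we have
\begin{gather}
\Delta_{fg}=\Delta_f+\Delta_g+\Delta_f\Delta_g,\label{eq:comp}\\
x\cdot\Delta_fy+y\cdot\Delta_fx+\Delta_fx\cdot\Delta_fy=0.\label{eq:poincare}
\end{gather}
The second identity holds because $f$ preserves the intersection number of relative cycles with disjoint boundaries.

For a functional $c$ on $H$, define $\iota_c\colon\Lambda^2H\to H$ by $\iota_c(A\wedge B)=c(A)B-c(B)A$. For a homology class $x$, we write $\iota_x$ for contraction with $A\mapsto x\cdot A$.

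\begin{thm}[{\cite{Sae}, \cite[Thm.~A, Cor.~D]{OP}}]\label{thm:OP}
An element of $\Mod(X)$ is determined by its variation. There is an isomorphism $\Lambda^2H\to\Tor(X)$, $\eta\mapsto\varphi_\eta$, characterised by $\Delta_{\varphi_\eta}(x)=\iota_x\eta$.
\end{thm}

All embeddings of $4$-manifolds will be smooth and orientation-preserving. Given an embedding $\psi\colon X\to Z$, extend $f$ by the identity to $\hat f\colon Z\to Z$. Cutting a cycle along $Y$ gives $\Delta_{\hat f}(z)=\psi_*\Delta_f(z\cap X)$. In particular, as in \cite[\S2.3]{GL},
\begin{equation}\label{eq:glue}
(\hat\varphi_\eta)_*z=z+\psi_*\iota_z\eta\qquad\text{for }z\in H_2(Z).
\end{equation}
If $\eta\in\Sm(X)$, this automorphism is induced by a diffeomorphism of $Z$.

\subsection{Realising variations smoothly}

\begin{lem}\label{lem:push}
Let $X$ be a filling of $Y$, let $S\subset Y$ be a non-separating sphere, and let $B\in H$. Then $S\wedge B\in\Sm(X)$.
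\end{lem}

\begin{proof}
Attach a $3$-handle along $S$ to obtain a simply-connected manifold $X'$. Let $\alpha$ be its cocore arc, so that $X=X'\sm\nu\alpha$. The kernel of $p\colon H_2(X)\to H_2(X')$ is generated by $S$. By the Hurewicz theorem, $p(B)$ is swept out by a loop of paths $\alpha_t$, based at $\alpha$ and stationary near the endpoints. By general position we may take every $\alpha_t$ to be properly embedded. Isotopy extension gives diffeomorphisms $f_t$ of $X'$, fixed near $\partial X'$, with $f_0$ the identity and $f_t\circ\alpha=\alpha_t$.

The normal derivative of $f_1$ along $\alpha$ defines an element of $\pi_1SO(3)\cong\pi_1SO(4)$. This element is the clutching function of $TX'$ over the sphere swept out, so it equals $\langle w_2(X'),p(B)\rangle=B\cdot B=0$ modulo $2$. We may therefore arrange that $f_1$ is the identity on $\nu\alpha$. Let $f=f_1|_X$.

Represent $x\in H_2(X,Y)$ by a chain $c$. The track of $c$ under $f_t$ is a homology in $X'$ from $f(c)-c$ to the track of $\partial c$, up to sign. The latter class depends only on the homology class of $\partial c$ in $\partial X'\cup\nu\alpha$, since $f_1$ fixes this set. The cycle $\partial c$ runs along $\alpha$ algebraically $\pm x\cdot S$ times, and $\partial X'$ is stationary. After reversing the loop if necessary, we get $p\Delta_f(x)=(x\cdot S)\,p(B)$. Hence
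\[
\Delta_f(x)=(x\cdot S)B+(x\cdot C)S
\]
for some $C\in H_2(X)$. Now \eqref{eq:poincare} reads
\[
(x\cdot S)\bigl(y\cdot(B+C)\bigr)+(y\cdot S)\bigl(x\cdot(B+C)\bigr)=0\qquad\text{for all }x,y.
\]
As $S\neq0$, this forces $C=-B$. By Theorem~\ref{thm:OP}, $f$ represents $\varphi_{S\wedge B}$.
\end{proof}

Separating spheres are null-homologous, so this proves Theorem~\ref{thm:boundary}(1).

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $A,B\in H$, and let $\sigma,\sigma'$ be the classes of the two factors of $S^2\times S^2$, with $\sigma\cdot\sigma'=1$. Each factor gives an embedding of $X\natural(S^2\times D^2)$ in $X\#(S^2\times S^2)$. Applying Lemma~\ref{lem:push} to these two submanifolds and extending by the identity, we obtain diffeomorphisms $f,g$ with
\[
\Delta_f(x)=(x\cdot\sigma)A-(x\cdot A)\sigma,\qquad \Delta_g(x)=(x\cdot\sigma')B-(x\cdot B)\sigma'.
\]
Then $\Delta_f\Delta_g(x)=-(x\cdot B)A$ and $\Delta_g\Delta_f(x)=-(x\cdot A)B$. By \eqref{eq:comp},
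\[
\Delta_{fg}(x)=\Delta_{gf}(x)+\iota_x(A\wedge B)=\Delta_{\varphi_{A\wedge B}\,gf}(x).
\]
So $\varphi_{A\wedge B}$ is represented by the commutator of $f$ and $g$. Such classes generate the Torelli group.
\end{proof}

\begin{lem}\label{lem:refl}
Suppose that a filling $X$ contains smoothly embedded spheres $S_0,S_1,S_2$ of square $-2$, possibly intersecting one another, such that $T_i=[S_i]-[S_0]$ lies in $H$ for $i=1,2$. Then $2\,T_1\wedge T_2\in\Sm(X)$.
\end{lem}

\begin{proof}
The Dehn twist $\tau_i$ in $S_i$ is a diffeomorphism supported near $S_i$, with variation $x\mapsto(x\cdot S_i)S_i$ by the Picard--Lefschetz formula. Put $g=\tau_2\tau_1\tau_0$, and write $p=x\cdot S_0$, $u=x\cdot T_1$ and $v=x\cdot T_2$. Since $S_i\cdot S_j=-2$ for all $i,j$, we find
\[
\Delta_g(x)=p\,S_0+(u-p)S_1+(p-2u+v)S_2.
\]
Replacing $x$ by $x+\Delta_g(x)$ preserves $u$ and $v$ and changes $p$ to $2u-2v-p$. Therefore
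\[
\Delta_{g^2}(x)=(2u-2v)S_0+2v\,S_1-2u\,S_2=2v\,T_1-2u\,T_2=-\iota_x(2\,T_1\wedge T_2).\qedhere
\]
\end{proof}

\section{Two criteria for non-smoothability}\label{sec:obs}

\subsection{Basic classes}

The first criterion is a reformulation of \cite[Prop.~3.1]{GL}.

\begin{prop}\label{prop:SW}
Let $\psi\colon X\to Z$ be an embedding of a filling in a closed symplectic $4$-manifold, and let $c=\psi^*c_1(Z)$. If $\eta\in\Sm(X)$, then $\psi_*\iota_c\eta=0$ in $H_2(Z;\Q)$.
\end{prop}

\begin{proof}
If $b_2^+(Z)=1$, the isotropic subgroup $\psi_*H$ has rank at most one. Then $\psi_*\eta$ vanishes rationally, and so does its contraction with $c_1(Z)$. If $b_2^+(Z)>1$, then $c_1(Z)$ is a Seiberg--Witten basic class \cite{Tau}. The basic classes form a finite set preserved by diffeomorphisms. By \eqref{eq:glue}, the classes $\mathrm{PD}(c_1(Z))+k\,\psi_*\iota_c\eta$ with $k\in\Z$ therefore take finitely many values.
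\end{proof}

The embeddings will come from symplectic caps.

\begin{thm}[{\cite{Eli,Etn}, see also \cite[Thm.~1.2]{EMM}}]\label{thm:cap}
Let $M$ be a weakly convex boundary component of a compact symplectic $4$-manifold $C$. There is a compact, simply-connected $D$ with $\partial D=-M$ such that the symplectic form extends over $C\cup_MD$.
\end{thm}

Eliashberg's cap consists of $2$-handles and a Lefschetz fibration over the disc. It is simply-connected once the vanishing cycles are chosen to normally generate the fundamental group of the fibre. Since $H_3(D,M)\cong H^1(D)=0$,
\begin{equation}\label{eq:inj}
H_2(C)\to H_2(C\cup_MD)\quad\text{is injective.}
\end{equation}

\subsection{Instantons modulo two}

Let $I^\#(M,\omega)$ denote the framed instanton homology over $\F$ of a $3$-manifold $M$, for the bundle specified by a $1$-manifold $\omega\subset M$ \cite{KM11,Sca}. Let $Z$ be a filling and $\nu\subset Z$ a properly embedded surface. Removing a ball from $Z\sm\nu$ gives a cobordism map
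\[
\F=I^\#(S^3)\longrightarrow I^\#(\partial Z,\partial\nu).
\]
We call $w\in H^2(Z;\F)$ \emph{effective} if this map is non-zero for some $\nu$ dual to $w$ and some choice of framed path between the base points. For a knot $K\subset S^3$ with meridian $\mu$, let $W_n(K)$ be its $n$-trace, with boundary $S^3_n(K)$. We use the following four facts.

\begin{enumerate}
\item[(I1)] If $w$ and $w'$ are effective on $Z$ and $Z'$, then $w+w'$ is effective on $Z\natural Z'$. This is the K\"unneth formula together with its naturality for split cobordisms \cite[Cor.~5.9]{KM11}, \cite[\S7.7]{Sca}. The underlying excision isomorphism holds over $\Z$, and hence over $\F$.

\item[(I2)] If $w$ is effective on $Z$, its extension by zero is effective on $Z\#\CPb$. An effective class vanishes on every smoothly embedded sphere of square $-1$. This is the blow-up formula; see \cite[\S4]{LY} for arbitrary coefficients.

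\item[(I3)] There are exact sequences
\begin{gather*}
I^\#(S^3)\to I^\#(S^3_n(K),\mu)\to I^\#(S^3_{n+1}(K)),\\
I^\#(S^3)\to I^\#(S^3_n(K))\to I^\#(S^3_{n+1}(K),\mu),
\end{gather*}
whose first maps are induced by $W_n(K)$ with suitable surfaces $\nu$. These are two cyclic rotations of Floer's exact triangle \cite[Thm.~2.1, \S7.5]{Sca}.

\item[(I4)] There are integers $r(K)$ and $M(K)\in4\Z$ such that
\[
\dim I^\#(S^3_n(K),\omega)=r(K)+|n-M(K)|,
\]
unless $n=M(K)$ and $\omega$ is null-homologous modulo $2$. The invariant $M$ is a concordance homomorphism, and it equals $4$ on the right-handed trefoil \cite[Thms.~1.3, 1.5, 1.10]{GM}. See also \cite[Thm.~1.1]{LY}.
\end{enumerate}

Let $K_k$ be the connected sum of $k\geq1$ right-handed trefoils. A \emph{blow-up} of a manifold is its connected sum with any number of copies of $\CPb$. We denote the exceptional spheres by $E_e$.

\begin{lem}\label{lem:sphere}
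Let $Z$ be a blow-up of a boundary connected sum of knot traces, one of which is $W_n(K_k)$, with generator $\Sigma\in H_2(W_n(K_k))$. Let $m_e\in\{0,\pm1,\pm2\}$, with $|m_e|=2$ for exactly $k$ indices $e$. Then $\Sigma-\sum_em_eE_e$ is represented by a smoothly embedded sphere whose complement has cyclic fundamental group.
\end{lem}

\begin{proof}
We slide the handle attached along $K_k$ over the $(-1)$-framed unknots. Sliding both strands of a positive crossing over one such unknot, with the same sign, inserts a left-handed full twist and so changes the crossing. Sliding a single strand does not change the knot type. In both cases either sign can be obtained by reorienting the unknot. Since $K_k$ is unknotted by changing $k$ positive crossings, $Z$ has a decomposition into a $0$-handle and $2$-handles in which the given class is carried by a handle attached along an unknot.

The core of this handle and the standard disc in $B^4$ form the required sphere. The complement of the disc in $B^4$ has fundamental group $\Z$, and the rest of the complement of the sphere only adds relations.
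\end{proof}

\begin{prop}\label{prop:inst}
Let $Z$ be a blow-up of
\[
W_{4k_0-2}(K_{k_0})\ \natural\ W_{4k_1-1}(K_{k_1})\ \natural\cdots\natural\ W_{4k_l-1}(K_{k_l}),
\]
and let $\Sigma_0,\dots,\Sigma_l$ be the generators of the second homology of the summands. Let $w\colon H_2(Z)\to\F$ be the coefficient of $\Sigma_0$ in the basis $\{\Sigma_i,E_e\}$. Then $w$ vanishes on every smoothly embedded sphere of square $-1$ in $Z$.
\end{prop}

\begin{proof}
Let $K=K_k$, so that $M(K)=4k$, and put $r=r(K)$. By (I4), the groups
\[
I^\#(S^3_{4k-2}(K),\mu),\qquad I^\#(S^3_{4k-1}(K)),\qquad I^\#(S^3_{4k}(K),\mu)
\]
have dimensions $r+2$, $r+1$ and $r$. Consider the first sequence of (I3) with $n=4k-2$ and the second with $n=4k-1$. In each, the second map is not injective, so the first map is non-zero. Thus both $W_{4k-2}(K)$ and $W_{4k-1}(K)$ carry effective classes.

The class on $W_{4k-2}(K)$ is non-zero, because its restriction to the boundary is dual to $\mu$, which is non-zero modulo $2$. The class on $W_{4k-1}(K)$ is zero. Indeed, after $k$ blow-ups, Lemma~\ref{lem:sphere} provides a sphere of square $-1$ in the class $\Sigma-2\sum_eE_e$, and (I2) applies.

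It now follows from (I1) and (I2) that $w$ is effective on $Z$. A further application of (I2) gives the result.
\end{proof}

\begin{cor}\label{cor:inst}
Let $\psi\colon X\to Z$ be an embedding of a filling in a manifold as in Proposition~\ref{prop:inst}, and let $E$ be an exceptional sphere. If $\eta\in\Sm(X)$, then $w(\psi_*\iota_E\eta)=0$.
\end{cor}

\begin{proof}
By \eqref{eq:glue}, a diffeomorphism of $Z$ takes $E$ to a sphere of square $-1$ in the class $E+\psi_*\iota_E\eta$.
\end{proof}

\section{Constructing the examples}\label{sec:ex}

\subsection{Examples from Stein structures}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Fix $m\geq1$. Choose an oriented framed link in $S^3$ with linking matrix $\lambda$, and make it Legendrian. Tying a right-handed trefoil into a component raises its Thurston--Bennequin invariant by $2$ and preserves the linking matrix. We may therefore assume that the components $L_i$ satisfy
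\[
m_i:=\operatorname{tb}(L_i)-1-\lambda_{ii}\geq m.
\]
Let $X$ be the trace of this link, and let $h_1,\dots,h_n$ be the corresponding basis of $H_2(X)$. Adding $m_i$ zigzags of arbitrary signs to each $L_i$ gives a Stein structure $J$ on $X$, and $\langle c_1(J),h_i\rangle$ is the resulting rotation number \cite[\S\S11.2--11.3]{GS}. Changing the sign of one zigzag on $L_i$ changes $c_1(J)$ by $\pm2h_i^*$. So the classes $c_1(J)$ span $H^2(X;\Q)$.

Let $f$ be a diffeomorphism of $X$ fixing the boundary. For each $J$, the Stein structures $J$ and $f^*J$ induce the same contact structure on $\partial X$. By \cite[Thm.~1.2]{LM}, Stein structures on $X$ inducing isotopic contact structures have the same first Chern class. Hence $f^*c_1(J)=c_1(J)$ for all $J$. It follows that $f$ acts trivially on $H_2(X)$, so it represents some $\varphi_\eta$.

For each $J$, cap off $(X,J)$ using Theorem~\ref{thm:cap}. Proposition~\ref{prop:SW} and \eqref{eq:inj} give $\iota_{c_1(J)}\eta=0$. The classes $c_1(J)$ restrict to a spanning set of $H^*\otimes\Q$, so $\eta=0$. Thus only the identity of $\Mod(X)$ is smoothable.

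It remains to obtain infinitely many manifolds. If $x=\sum x_ih_i\neq0$, two of our Stein structures have values $\langle c_1(J),x\rangle$ differing by $2\sum m_i|x_i|\geq2m$. The adjunction inequality \cite[Thm.~11.4.7]{GS} then gives
\[
2g(F)-2-F\cdot F\geq m
\]
for every homologically non-trivial, connected, embedded surface $F$ of positive genus. The minimum of the left-hand side is a finite invariant of the oriented manifold $X$, and $m$ was arbitrary.
\end{proof}

\subsection{Examples from the trefoil}

\begin{proof}[Proof of Theorem~\ref{thm:two}(1)]
Here $H=H_2(X)$, with basis $T_1,\dots,T_b$ given by the summands. The capped-off Seifert surfaces are tori in $\partial X$ representing the $T_i$, so the Thurston norm vanishes. Let $\eta=\sum_{i<j}\eta_{ij}T_i\wedge T_j\in\Sm(X)$, where $(\eta_{ij})$ is skew-symmetric, and fix distinct indices $i$ and $j$.

Sliding the handle once over each exceptional sphere embeds $W_0(K_1)$ in $W_n(K_1)\#n\CPb$, with generator $\Sigma-E_1-\dots-E_n$. Do this with $n=2$ for the $i$th summand of $X$ and with $n=3$ for the others. We obtain an embedding $\psi\colon X\to Z$, with $Z$ as in Proposition~\ref{prop:inst} and $w(\psi_*T_l)=\delta_{il}$. An exceptional sphere $E$ from the $j$th summand satisfies $E\cdot\psi_*T_l=\delta_{jl}$. Hence $\iota_E\eta=\sum_l\eta_{jl}T_l$, and Corollary~\ref{cor:inst} shows that $\eta_{ji}$ is even.
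\end{proof}

\subsection{Examples from plumbing spheres}

To prove Theorem~\ref{thm:two}(2) we need a filling to which both Lemma~\ref{lem:refl} and Corollary~\ref{cor:inst} apply. We first find a suitable configuration of spheres.

\begin{lem}\label{lem:config}
There is a manifold $Z$ as in Proposition~\ref{prop:inst}, containing smoothly embedded spheres $s_0,\dots,s_b$ in general position and exceptional spheres $E_1,\dots,E_b$, such that:
\begin{enumerate}
\item $s_i\cdot s_j=-2$ for all $i$ and $j$, and all pairs of distinct spheres $s_i,s_j$ meet in the same number of points;
\item $w(s_i)=\delta_{0i}$, and $E_j\cdot s_i\equiv\delta_{ji}\pmod 2$;
\item $\pi_1(Z\sm\bigcup_i s_i)$ is generated by a meridian of $s_0$, and the meridians of $s_1,\dots,s_b$ are trivial in this group.
\end{enumerate}
\end{lem}

\begin{proof}
Form a matrix $(m_{ie})$ with rows $0,\dots,b$ and the following columns, whose unspecified entries are zero.
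\begin{itemize}
\item For $j=1,\dots,b$, the $j$th column has $1$ in row $j$ and $2$ in each row $i<j$.
\item For each pair $i<j$, there are $b-j$ columns with $2$ in row $i$ and $-2$ in row $j$.
\item For each $i$, there is one column with $2$ in row $i$.
\end{itemize}
The scalar product of rows $i<j$ is $2+4(b-j)-4(b-j)=2$. Let $k_i$ be the number of entries $\pm2$ in row $i$. Take $Z$ as in Proposition~\ref{prop:inst}, with these $k_i$ and with one blow-up for each column. By Lemma~\ref{lem:sphere}, the class $\Sigma_i-\sum_em_{ie}E_e$ is represented by an embedded sphere $s_i$ with $\pi_1(Z\sm s_i)$ cyclic. Row $0$ has no odd entry and every other row has exactly one, so $s_i\cdot s_i=-2$ in all cases. This gives the intersection numbers in (1), and (2) is immediate.

Put the spheres in general position and let $G=\pi_1(Z\sm\bigcup_i s_i)$. Since $Z$ is simply-connected, $G$ is generated by finitely many based meridians. Write this generating set as $\bigcup_iM_i$, where $M_i$ is a non-empty set of meridians of $s_i$. A finger move of $s_i$ through $s_j$ quotients $G$ by the commutator of a meridian of $s_i$ and a meridian of $s_j$, and any such pair can be chosen \cite{Cas}. When $i\neq j$, it changes each individual sphere only by an isotopy. After finitely many such moves, $M_i$ commutes with $M_j$ for all $i\neq j$.

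The subgroup $G_i=\langle M_i\rangle$ is now normal, so it contains all meridians of $s_i$. Consequently
\[
G_i\Big/\Bigl(G_i\cap\prod_{j\neq i}G_j\Bigr)\cong G\Big/\prod_{j\neq i}G_j\cong\pi_1(Z\sm s_i).
\]
Thus $G_i$ is a central extension of a cyclic group, and so is abelian. It follows that $G$ is abelian. The meridians $\mu_i$ satisfy one relation $\sum_im_{ie}\mu_i=0$ for each sphere $E_e$. The columns of the third kind give $2\mu_i=0$ for all $i$. Those of the first kind then give $\mu_j=0$ for $j\geq1$. This proves (3).

Finally, further finger moves preserve (3), and we use them to make the numbers of intersection points equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(2)]
Let $P$ be an abstract copy of a regular neighbourhood of $\bigcup_is_i$, with core spheres $S_0,\dots,S_b$. It is a plumbing of disc bundles of Euler number $-2$. By Lemma~\ref{lem:config}(1), its signed plumbing graph is invariant under all permutations of the vertices. So for each $i$ there is an embedding $\psi_i\colon P\to Z$ that takes $S_i$ to $s_0$ and the remaining core spheres to $s_1,\dots,s_b$ in some order.

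The group $\pi_1(P)$ is free, and $\pi_1(\partial P)$ surjects onto it. Choose a link $\gamma\subset\partial P$ whose components represent a free basis. Band-summing a component with a meridian of $S_i$ does not change its class in $\pi_1(P)$. By Lemma~\ref{lem:config}(3), such band sums can make its image under $\psi_i$ null-homotopic in the exterior of $\psi_i(P)$. They do not affect its class in the exterior of $\psi_j(P)$ for $j\neq i$. We may therefore assume, for all $i$ simultaneously, that the components of $\psi_i(\gamma)$ bound generically immersed discs in the exterior of $\psi_i(P)$.

For each $i$, blow up all intersection and self-intersection points of these discs. This makes the discs disjoint and embedded. The signs of the points are irrelevant here, since two unoriented transverse sheets are always modelled on the coordinate axes of $\mathbb{C}^2$. Neighbourhoods of the discs are $2$-handles attached to $P$ along $\gamma$, with framings that depend on $i$. Blowing up a further point of a disc lowers its framing by one, so we can make the framings independent of $i$.

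Let $X$ be the result of attaching these $2$-handles to $P$. Each $\psi_i$ extends to an embedding of $X$ in a blow-up of $Z$. The manifold $X$ is simply-connected, and its boundary is connected because it has no $3$-handles. The components of $\gamma$ form a basis of $H_1(P)$, so $H_2(X)=H_2(P)$ has basis $S_0,\dots,S_b$. As $S_i\cdot S_j=-2$ for all $i,j$, the radical $H$ has basis $T_i=S_i-S_0$, $1\leq i\leq b$. Lemma~\ref{lem:refl} gives $2\Lambda^2H\subset\Sm(X)$.

Conversely, let $\eta\in\Sm(X)$. Write $\eta=\sum_{i<j}\eta_{ij}S_i\wedge S_j$ in $\Lambda^2H_2(X)$, with $(\eta_{ij})$ skew-symmetric, and fix $i\neq j$. By Lemma~\ref{lem:config}(2), we have $w(\psi_{i*}S_l)=\delta_{il}$, and some exceptional sphere $E$ satisfies $E\cdot\psi_{i*}S_l\equiv\delta_{jl}$ modulo $2$. Corollary~\ref{cor:inst} shows that $\eta_{ji}$ is even. Since $\Lambda^2H$ is a direct summand of $\Lambda^2H_2(X)$, we conclude that $\eta\in2\Lambda^2H$.
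\end{proof}

\section{Prescribing the boundary}\label{sec:bdy}

Throughout this section, every prime summand of $Y$ has positive first Betti number. The group $H$ is the direct sum of the second homology groups of the summands. Irreducible summands have trivial $\pi_2$, so $\cS$ is the part contributed by the copies of $S^1\times S^2$.

\begin{lem}\label{lem:fol}
There are finitely many compact symplectic manifolds $(C_j,\omega_j)$ with weakly convex boundary $(-Y,\xi_j)$ such that:
\begin{enumerate}
\item for each $j$, the kernel of $H\to H_2(C_j;\Q)$ is $\cS$;
\item any class in $H$ on which all the $c_j:=c_1(\xi_j)$ vanish lies in $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $Y$ is irreducible, and let $0\neq A\in H$. By Gabai \cite{Gab}, a norm-minimising representative of $A$ is a union of leaves of a co-oriented taut foliation. The Euler class of this foliation evaluates on $A$ to minus the Thurston norm of $A$. By Eliashberg--Thurston \cite{ET}, extended to foliations of low regularity in \cite{Bow,KR}, there is a symplectic form on $Y\times[0,1]$ for which both ends are weakly convex, with contact structures homotopic to the tangent planes of the foliation. Capping one end by Theorem~\ref{thm:cap} gives $(C,\omega)$ with boundary $-Y$. As $C$ is simply-connected, $H$ injects into $H_2(C;\Q)$.

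As $A$ varies, the common kernel of the resulting Chern classes lies in $\cN$, and finitely many of them have the same common kernel. Along with each $(C,\omega)$ we include $(C,-\omega)$, so that our non-empty family of Chern classes is closed under negation.

For $S^1\times S^2$ we use the Stein domain $S^1\times B^3$. In general, choose one member of the family for each prime summand, in all possible ways, and join the chosen manifolds by Weinstein $1$-handles. Property (1) is clear. The sign of the Chern class can be changed on each summand separately. Hence a class killed by all the $c_j$ has each of its components killed by the corresponding family, which gives (2).
\end{proof}

\begin{lem}\label{lem:linalg}
If $\eta\in\Lambda^2H$ satisfies $\iota_{c_j}\eta\in\cS$ for all $j$, then $\eta\in\cS\wedge H+\Lambda^2\cN$.
\end{lem}

\begin{proof}
Let $N=\bigcap_j\ker c_j$. Since $c_j$ extends over $C_j$, Lemma~\ref{lem:fol} gives $\cS\subset N\subset\cN$. Both $\cS$ and $N$ are direct summands of $H$, so we can choose a basis $\{v_a\}$ of $H$ containing bases of both. If $v_a\notin N$, the dual basis element $v_a^*$ is a rational combination of the $c_j$. Hence the coefficient of $v_a\wedge v_{a'}$ in $\eta$ vanishes whenever $v_a\notin N$ and $v_{a'}\notin\cS$. This says that $\eta\in\cS\wedge H+\Lambda^2N$.
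\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(2)]
Let $X_j$ be a cap for $C_j$ given by Theorem~\ref{thm:cap}. It is a filling of $Y$. By \eqref{eq:inj} and Lemma~\ref{lem:fol}(1), the kernel of $H\to H_2(C_j\cup X_j;\Q)$ is $\cS$. Proposition~\ref{prop:SW} therefore gives $\iota_{c_j}\eta\in\cS$ for all $\eta\in\Sm(X_j)$. Now apply Lemma~\ref{lem:linalg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(3)]
Turning an integral surgery presentation of $Y$ upside down gives a framed link in $-Y$ whose trace is a simply-connected cobordism to $S^3$. Tie $k$ zero-framed right-handed trefoils into each component, and let $W$ be the trace of the new link, a cobordism from $-Y$ to some $Q$. The homotopy classes of the components are unchanged, so $W$ is simply-connected. The manifold $Q$ is obtained from $S^3$ by replacing solid tori with knot exteriors, matching meridians with longitudes, so it is an integral homology sphere. Removing a neighbourhood of an arc joining the two ends of $W$ gives a filling $X$ of $Y\#Q$, and $H_2(Y\#Q)=H$.

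Each trefoil raises the attainable contact framing by $2$, and there are only finitely many $\xi_j$. So for large $k$ and every $j$, after adding zigzags, the link has a $\xi_j$-Legendrian representative whose contact framing exceeds the given framing by exactly one. Attaching Weinstein handles extends $\omega_j$ over $C_j\cup W$, with weakly convex boundary. Cap this off to obtain a closed symplectic manifold $Z_j\supset X$.

Attaching $2$-handles induces an injection on second homology. Together with \eqref{eq:inj}, this shows that the kernel of $H\to H_2(Z_j;\Q)$ is again $\cS$. By Proposition~\ref{prop:SW}, every $\eta\in\Sm(X)$ satisfies $\iota_{c_j}\eta\in\cS$ for all $j$, and Lemma~\ref{lem:linalg} completes the proof.
\end{proof}

\end{document}
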